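\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bR}{{\bf R}}
\newcommand{\sS}{{\sf S}}
\newcommand{\sC}{{\sf C}}
\newcommand{\sk}{{\sf k}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}\,}

\title{\bf Solution of the difference equations for all $2N$-point
functions of the higher rank XXZ model with a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the boundary quantum Knizhnik-Zamolodchikov equations for the
$2N$-point functions of the semi-infinite $U_q(\widehat{sl_n})$ chain in a
boundary magnetic field, for all $N$ and $n$. The solution is an explicit
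infinite product times the Poisson kernel of vector-valued orthogonal
polynomials for a Koornwinder weight in $N$ variables. The reduced density
matrix of $N$ sites thereby becomes a geometrically convergent series of
positive semidefinite matrices. The product formula of Kojima and Quano is
the case $N=1$ with free boundary condition.
\end{abstract}

\section{Introduction}

In the vertex operator approach, correlation functions of a massive
integrable chain are matrix elements of intertwiners of a quantum affine
algebra \cite{JM}. For the XXZ chain with a boundary this description was
found in \cite{JKKKM}, and the resulting difference equations in
\cite{JKKMW}. Multiple integrals for the same chain also follow from the
Bethe ansatz \cite{KKM} and from separation of variables \cite{NT}.

We are concerned with the higher rank chain. Let $V$ have the basis
$v_0,\dots,v_{n-1}$, put $\kappa=q-q^{-1}$, and define
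$T\in{\rm End}(V\otimes V)$ by
\begin{equation}
T(v_i\otimes v_j)=\left\{\begin{array}{ll}
-v_j\otimes v_i+\kappa\,v_i\otimes v_j,& i<j,\\
-q^{-1}v_i\otimes v_i,& i=j,\\
-v_j\otimes v_i,& i>j.
\end{array}\right.
\label{T}
\end{equation}
Let $\pi^-$ and $\pi^+$ be the projections onto the $v_j$ with $j<M$ and
with $j\geqq M$. Up to an additive constant the Hamiltonian is
\begin{equation}
{\cal H}_B=\sum_{k=1}^\infty T_k+\frac{\kappa r}{1-r}\,\pi^-,
\label{H}
\end{equation}
where $T_k$ acts on the sites $k,k+1$ and $\pi^-$ on the site $1$.

Furutsu and Kojima \cite{FK} constructed the boundary vacuum of this model.
Their bosonization represents a correlation of $N$ sites by an
$N(n-1)$-fold integral. Kojima and Quano \cite{KQ} derived boundary quantum
Knizhnik-Zamolodchikov equations for the $2N$-point functions. They solved
them for $N=1$ and $r=0$, leaving $n-1$ constants undetermined. For the
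isotropic chain without boundary, related equations have been solved at
short distances \cite{RK,BHN}. We know of no evaluation of the higher rank
boundary integrals for general $N$.

Here we solve the equations of \cite{KQ} for all $N$, $n$, $M$, $-1<q<0$
and $-1<r<1$, with all constants. In particular the density matrix of the
first $N$ sites is
$$
\rho_N=Z_N\,D^{\otimes N}\sum_\Psi q^{2n\deg\Psi}\,
\Psi(1,\dots,1)\,\Psi(1,\dots,1)^{\sf T}.
$$
Here $Z_N$ is an infinite product and $D={\rm diag}(q^{2(n-1-j)})$. The
$\Psi$ are $V^{\otimes N}$-valued Laurent polynomials, orthonormal for the
Koornwinder weight \cite{Ko} with parameters
$(q^{2n},q^2;r,q^{2(n-M)}r,0,0)$. The number of variables is $N$ whatever
the rank. To our knowledge the formula is new for $n=2$ as well. As in
\cite{JKKKM,FK,KQ}, correlation functions are defined through vertex
operators. We do not address their derivation from finite chains.

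Nonsymmetric Koornwinder polynomials are known to give polynomial solutions
of boundary quantum Knizhnik-Zamolodchikov equations at special parameters;
see Stokman and Vlaar \cite{SV} and the references there. Our solution is
instead an infinite bilinear sum. Its form was suggested by the composition
law of Rains' interpolation kernel \cite{Ra}. The proof uses a degeneration
of Noumi's representation \cite{No,Sa}, of the kind studied in one variable
by Mazzocco \cite{Ma}. The coupling of polynomials to spins through the
Hecke algebra is modelled on the $q$-wedges of \cite{KMS,TU}.

Section 2 fixes the notation. Section 3 puts the difference equations in
reflection form and shows that, for small $q$, they determine the
correlation functions up to a constant. Section 4 states and proves the
formula, and section 5 gives special cases. Appendix A collects what we
need from the bosonization.

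\section{Formulation}

We fix $n\geqq2$, $1\leqq M\leqq n-1$, $-1<q<0$ and $-1<r<1$, and set
$$
t=q^2,\qquad p=q^{2n},\qquad u=t^{n-M}r .
$$
We write $(x;p_1,\dots,p_m)_\infty=\prod_{k_i\geqq0}
(1-xp_1^{k_1}\cdots p_m^{k_m})$ and $(x)_\infty=(x;p)_\infty$. A sign $\pm$
in the exponent of a variable means the product over both choices, and
several such signs are independent. Thus $(xw^\pm y^\pm)_\infty$ has four
factors. The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement is true
and $0$ otherwise.

The Hamiltonians of \cite{KQ} carry labels $L\leqq M$, a field
$h=\frac{1-q^2}{2q}\frac{r+1}{r-1}$ and a sector $i\in\{L,M\}$. Formula
(\ref{H}) is the case $L=0$, and we take $i=0$. The other cases are
relabellings of this one. Indeed, the cyclic shift $v_j\mapsto v_{j-1}$
changes the bulk term by a telescoping sum, which amounts to a boundary
term. Shifting by $L$ turns $(L,M,h;i=L)$ into $(0,M-L,h;i=0)$, and shifting
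by $M$ turns $(L,M,h;i=M)$ into $(0,n-M+L,-h;i=0)$. Thus $-1<r<1$ covers
every $h>0$ in the sector $i=L$ and every $h<0$ in the sector $i=M$. The
free boundary $L=M$ is $r=0$. We do not treat $|r|\geqq1$.

Put
$$
R(\zeta)=\frac{\zeta T^{-1}-T}{q^{-1}\zeta-q},\qquad
\sk(w)=1-rw\,\pi^-,\qquad
\sk^*(w)=w\Bigl(\pi^-+\frac{\pi^+}{1-uw}\Bigr),
$$
and denote the diagonal entries of the last two by $\sk_j$, $\sk_j^*$. The
matrix $T$ is real symmetric, and $T-T^{-1}=\kappa$. We need the scalar
functions
\begin{align*}
\xi(x)&=\frac{(ptx)_\infty}{(px)_\infty},&
\varphi_0(x)&=\frac{(ptx^2;p^2)_\infty}{(p^2x^2;p^2)_\infty},\\
\varphi(x)&=\varphi_0(x)\frac{(prx)_\infty}{(ux)_\infty},&
\psi(x)&=\varphi_0(q^nx)\frac{(pux)_\infty}{(prx)_\infty},
\end{align*}
and we set $\bR(\zeta)=\xi(\zeta)R(\zeta)/\xi(1/\zeta)$.

Let $\Phi^{(i,i+1)}(w):V(\Lambda_{i+1})\to V(\Lambda_i)\hat\otimes V_w$ and
$\Phi^{*(i+1,i)}(z)$ be the level one type I vertex operators and their
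duals, with $i\in\mathbb{Z}/n\mathbb{Z}$. They are normalized by
$\langle\Lambda_i|\Phi_i|\Lambda_{i+1}\rangle=
\langle\Lambda_{i+1}|\Phi^*_i|\Lambda_i\rangle=1$. To make the relations
independent of the sector, we put for $s\in\mathbb{Z}$
$$
\Phi^{[s]}(w)=w^{\lfloor(s-1)/n\rfloor}\Phi^{(-s,1-s)}(w),\qquad
\Phi^{*[s]}(z)=z^{-\lfloor(s-1)/n\rfloor}\Phi^{*(1-s,-s)}(z).
$$
Let $|B\rangle$ and $\langle B|$ be the boundary vacuum of \cite{FK} in the
sector $0$ and its dual. We use the following properties. Upper matrix
indices label rows.

\medskip
\noindent{\bf Commutation relations} \cite{DO,Koy}
\begin{align}
\Phi^{[s+1]}_{j_2}(w_2)\Phi^{[s]}_{j_1}(w_1)
&=\sum_{k_1,k_2}\bR(w_1/w_2)^{j_1j_2}_{k_1k_2}\,
\Phi^{[s+1]}_{k_2}(w_1)\Phi^{[s]}_{k_1}(w_2),\label{c1}\\
\Phi^{*[s]}_{j_1}(z_1)\Phi^{*[s+1]}_{j_2}(z_2)
&=\sum_{k_1,k_2}\bR(z_2/z_1)^{k_1k_2}_{j_1j_2}\,
\Phi^{*[s]}_{k_1}(z_2)\Phi^{*[s+1]}_{k_2}(z_1),\label{c2}\\
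\Phi^{[s]}_{j}(w)\Phi^{*[s]}_{k}(z)
&=\sum_{l,m}\bR(w/z)^{jl}_{km}\,
\Phi^{*[s+1]}_{l}(z)\Phi^{[s+1]}_{m}(w).\label{c3}
\end{align}

\noindent{\bf Invertibility} \cite{Koy} With $g=(t)_\infty/(p)_\infty$,
\begin{equation}
g\sum_j\Phi_j^{*[s]}(z)\Phi_j^{[s]}(z)={\rm id},\qquad
g\,\Phi_j^{[s]}(z)\Phi_k^{*[s]}(z)=\delta_{jk}\,{\rm id}.
\label{inv}
\end{equation}

\noindent{\bf Reflection relations} \cite{FK,KQ} The vectors
\begin{equation}
\varphi(w)\sk_j(w)\,\Phi_j^{[1]}(w)|B\rangle,\qquad
\varphi(w)\sk_j(w)\,\langle B|\Phi_j^{*[1]}(1/w)
\label{r1}
\end{equation}
are invariant under $w\to1/w$. The vectors
\begin{equation}
\psi(w)^{-1}\sk^*_j(w)\,\Phi_j^{*[0]}(1/w)|B\rangle,\qquad
\psi(w)^{-1}\sk^*_j(w)\,\langle B|\Phi_j^{[0]}(w)
\label{r2}
\end{equation}
are invariant under $w\to1/(pw)$.

\medskip
Some scalar factors printed in \cite{KQ} differ from ours, namely the powers
$z^{\delta_{i,0}}$ and the orientation of the infinite product in $r^{VV}$.
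We therefore recompute the scalar factors in Appendix A.

For $w=(w_1,\dots,w_N)$ and $y=(y_1,\dots,y_N)$, the $2N$-point function is
the matrix $\bG(w,y)\in{\rm End}(V^{\otimes N})$ with entries
\begin{equation}
\bG^{j_1\cdots j_N}_{k_1\cdots k_N}=\frac{g^N}{\langle B|B\rangle}
\langle B|\Phi^{*[1]}_{k_1}(y_1^{-1})\cdots\Phi^{*[N]}_{k_N}(y_N^{-1})
\Phi^{[N]}_{j_N}(w_N)\cdots\Phi^{[1]}_{j_1}(w_1)|B\rangle .
\label{G}
\end{equation}
The density matrix $\rho_N$ is its value at $w_i=y_i=1$. By (\ref{inv}),
$\tr\,\bG(w,w^{-1})=1$.

\section{Boundary quantum Knizhnik-Zamolodchikov equations}

\subsection{Reflection form}

Let $W$ be the Weyl group of order $2^NN!$ generated by $s_0:w_1\to1/w_1$
and $s_i:w_i\leftrightarrow w_{i+1}$ for $1\leqq i<N$. By the Yang-Baxter
and boundary Yang-Baxter equations, $W$ acts on $V^{\otimes N}$-valued
functions by
$$
(s_0\cdot F)(w)=\sk(w_1)^{-1}\sk(1/w_1)F(s_0w),\qquad
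(s_i\cdot F)(w)=R_i(w_i/w_{i+1})F(s_iw).
$$
Here $\sk$ acts on the site $1$ and $R_i$ on the sites $i,i+1$. We call the
fixed functions {\it equivariant}.

Put $\chi(x)=(ptx;p,p)_\infty/(px;p,p)_\infty$ and
$\eta(x)=(ptx;p,p^2)_\infty/(p^2x;p,p^2)_\infty$, and define
\begin{equation}
\begin{split}
\Omega(w,y)&=\frac{\Omega_0(w)\,\Omega_0(y)}
{\prod_{i,j=1}^N\chi(w_i^\pm y_j^\pm)},\\
\Omega_0(w)&=\prod_{i=1}^N
\frac{\eta(pw_i^2)\,\eta(w_i^{-2})}{(prw_i)_\infty(u/w_i)_\infty}
\prod_{i<j}\chi(w_i^\pm/w_j)\,\chi(pw_i^\pm w_j).
\end{split}
\label{Omega}
\end{equation}
For an ${\rm End}(V^{\otimes N})$-valued function $G(w,y)$ we adjoin a site
$0$ and set
\begin{equation}
G^\sharp=\tr_N\bigl[L_{N-1}(\zeta_N)\cdots L_0(\zeta_1)\,G\bigr],\qquad
L_i(\zeta)=T_i-\frac{\kappa}{1-\zeta},\qquad \zeta_k=\frac1{w_ky_N}.
\label{sharp}
\end{equation}
This is an operator on the sites $0,\dots,N-1$. Consider the conditions:
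\begin{itemize}
\item[(A1)] The columns of $G$ are equivariant functions of $w$.
\item[(A2)] $G$ is holomorphic near the set where
$1\leqq|y_N|\leqq p^{-1/2}$ and all other variables have modulus $1$.
\item[(A3)] On the part $|y_N|=p^{-1/2}$ of this set, $G^\sharp\,\sk^*(y_N)$
is invariant under $y_N\to1/(py_N)$. Here $\sk^*$ acts on the site $0$.
\end{itemize}
We call $G$ a {\it solution} if both $G(w,y)$ and $G(y,w)^{\sf T}$ satisfy
(A1)--(A3). A shift of one variable by $p$ is a product of these
reflections. This is how the difference equations of \cite{KQ} arise.

\begin{proposition}\label{P1}
If $|r|<|q|^M$, then $\bG/\Omega$ is a solution.
\end{proposition}

\begin{proof}
The function $\Omega$ has neither zeros nor poles on the set in (A2), and
$\bG$ is holomorphic there by Appendix A. We have
$\chi(x)=\xi(x)\chi(px)$ and $\eta(x^2)=\varphi_0(x)\eta(px^2)$. Hence
$$
\frac{\Omega}{\xi(w_i/w_{i+1})},\qquad \varphi(w_1)\,\Omega,\qquad
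\frac{\Omega}{\psi(y_N)}\prod_{k=1}^N\frac{\xi(1/\zeta_k)}{\xi(\zeta_k/p)}
$$
are invariant under $s_i$, $s_0$ and $y_N\to1/(py_N)$ respectively. The
first two facts, with (\ref{c1}) and (\ref{r1}), give (A1).

Next place $\Phi^*(1/y_N)$ beside $|B\rangle$ and move it to its position in
(\ref{G}) by (\ref{c3}). Since
$\bR(1/\zeta)=q\,\xi(1/\zeta)L(\zeta)/\xi(\zeta/p)$, the result is
$q^N\bG^\sharp\prod_k\xi(1/\zeta_k)/\xi(\zeta_k/p)$. The third fact and
(\ref{r2}) give (A3). The transposed conditions follow in the same way,
because $\bR$ is a symmetric matrix.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{P2}
If $|q|$ is small enough, depending on $n$ and $N$, and $|r|<|q|^M$, then
the space of solutions has dimension at most one.
\end{proposition}

\begin{proof}
Expand a solution $G$ in matrix units times Laurent monomials. Give a row
index $j$ with the power $w_i^m$ the label $\ell_i=nm+n-1-j$. Define
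$\ell_i'$ likewise from the column index and the power of $y_i$. Let
$\|\cdot\|$ be the $L^2$ norm on the unit torus, for which these monomials
are orthonormal. Constants $C$ depend only on $n$ and $N$.

{\it Step 1.} On the unit circle, $R(\zeta)$ is up to $O(q)$ the diagonal
matrix with the entry $\zeta^{-[j\leqq j']}$ at $v_j\otimes v_{j'}$. Also
$\sk=1+O(q)$. So up to $O(q)$ the group $W$ permutes the monomials
$v_{j_1}w_1^{m_1}\otimes\cdots\otimes v_{j_N}w_N^{m_N}$. It fixes the $j_i$
and acts by signed permutations on the numbers $m_i-e_i$, where $e_1=0$ and
$e_{i+1}=e_i+[j_i\leqq j_{i+1}]$.

Each orbit contains a monomial with
$0\leqq m_1-e_1\leqq\cdots\leqq m_N-e_N$, and for it
$0\leqq\ell_1<\cdots<\ell_N$. Such a sequence is either $(0,1,\dots,N-1)$ or
has $\ell_N\geqq N$. Let $G_0$ be the coefficient with
$\ell=\ell'=(0,\dots,N-1)$. Applying (A1) in $w$ and in $y$, we get for
small $q$
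\begin{equation}
\|G\|\leqq C\bigl(|G_0|+\|G_{\ell_N\geqq N}\|+\|G_{\ell'_N\geqq N}\|\bigr).
\label{u1}
\end{equation}

{\it Step 2.} Let $\|\cdot\|'$ be the Hilbert norm in which the monomials
are orthogonal of length $|q|^{-\ell_N'}$. It is the $L^2$ norm on
$|y_N|=|q|^{-n}$, with the column index $j$ belonging to $y_N$ weighted by
$|q|^{j-n+1}$. By (A2), $\|G\|'$ is finite.

The map $G\mapsto G^\sharp$ is a product of $N$ maps, each acting on one row
index and on the column index belonging to $y_N$. Each sends $Z$ to
$\tilde Z$, where $\tilde Z^j_k=-Z^j_k$ for $j\neq k$ and
$$
\tilde Z^j_j=-\frac{q-q^{-1}\zeta}{1-\zeta}Z^j_j
-\frac{\kappa}{1-\zeta}\Bigl(\sum_{l<j}Z^l_l+\zeta\sum_{l>j}Z^l_l\Bigr),
\qquad|\zeta|=|q|^n .
$$
Up to $O(q)$ in the norm $\|\cdot\|'$, this reads
$\tilde Z^j_j=q^{-1}Z^{j-1}_{j-1}$ for $j>0$ and
$\tilde Z^0_0=q^{-1}\zeta Z^{n-1}_{n-1}$. So each of the $N$ maps is, up to
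$O(q)$, an isometry that sends monomials to multiples of monomials and
lowers $\ell'_N$ by $0$ or $1$.

On this torus $|uy_N|\leqq|q|$, so $\sk^*(y_N)=y_N(1+O(q))$. The
substitution $y_N\to1/(py_N)$ is an isometry that reverses the exponent of
$y_N$. Thus (A3) gives
$\|G^\sharp\|'\leqq C\|G^\sharp_{\ell'_N\leqq-1}\|'$. It follows that
$$
\|G\|'\leqq C\|G_{\ell_N'\leqq N-1}\|'\leqq C|q|^{1-N}\|G\|,
$$
and so $\|G_{\ell'_N\geqq N}\|\leqq|q|^N\|G\|'\leqq C|q|\,\|G\|$. The same
holds for $\ell_N$. Now (\ref{u1}) gives $\|G\|\leqq C|G_0|$ for small $q$.
\end{proof}

\section{$2N$-point functions}

\subsection{The formula}

Let $\int$ denote the normalized integral over the torus $|w_i|=1$. Put
\begin{equation}
\begin{split}
\Delta(w)&=\prod_{i}\frac{(w_i^{\pm2})_\infty}
{(rw_i^\pm)_\infty(uw_i^\pm)_\infty}
\prod_{i<j}\frac{(w_i^\pm w_j^\pm)_\infty}{(tw_i^\pm w_j^\pm)_\infty},\\
\langle F,F'\rangle&=\frac1{|W|}\int F(w^{-1})^{\sf T}F'(w)\,\Delta(w).
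\end{split}
\label{Delta}
\end{equation}
Let $S$ be the space of equivariant Laurent polynomials with real
coefficients. The form $\langle\,,\rangle$ is positive definite on $S$. The
degree of $F\in S$ is the largest $\lambda_1+\cdots+\lambda_N$ among its
monomials $w^\lambda$. We shall see that the subspace $S_{\leqq d}$ of
degree at most $d$ is finite-dimensional, and zero for $d<0$. Let $S_d$ be
the orthogonal complement of $S_{\leqq d-1}$ in $S_{\leqq d}$, and set
$$
\Pi_d(w,y)=\sum_\Psi\Psi(w)\Psi(y)^{\sf T},\qquad
P(w,y)=\sum_{d=0}^\infty p^d\,\Pi_d(w,y),
$$
where $\Psi$ runs over an orthonormal basis of $S_d$. Recall that
$D={\rm diag}(t^{n-1-j})$.

\begin{theorem}
For all $N\geqq1$, $n\geqq2$, $1\leqq M\leqq n-1$, $-1<q<0$ and $-1<r<1$,
\begin{equation}
\bG(w,y)=\frac{(1-t)^N\chi(1)^{2N}}{t^{N(N-1)/2}}\;
\Omega(w,y)\;D^{\otimes N}\sum_{d=0}^\infty p^d\,\Pi_d(w,y).
\label{main}
\end{equation}
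The series converges absolutely and locally uniformly in the domain
\begin{equation}
p\cdot\max_i\max(|w_i|,|w_i|^{-1})\cdot\max_i\max(|y_i|,|y_i|^{-1})<1 .
\label{dom}
\end{equation}
\end{theorem}

We first show that $D^{\otimes N}P$ is a solution. We then apply
Proposition \ref{P2} and continue analytically in $q$ and $r$.

\subsection{Equivariant polynomials}

Let $\cP=\mathbb{R}[w_1,w_1^{-1},\dots,w_N,w_N^{-1}]$, and let $X_i$ be
multiplication by $w_i$. For $r\neq0$ define operators on scalar functions
by
$$
\hat T_i=q+q^{-1}\frac{1-tw_i/w_{i+1}}{1-w_i/w_{i+1}}(s_i-1),\qquad
\hat\pi^-=1-\hat\pi^+=\frac{1-r/w_1}{r(w_1-1/w_1)}(1-s_0).
$$
Like the matrices $T_i$ and $\pi^\pm$, they satisfy the following relations.
The $T_i$ obey the Hecke relations of type A. The $\pi^\pm$ are idempotents
commuting with $T_i$ for $i\geqq2$. Finally $\pi^+$ commutes with
$T_1\pi^+T_1$, and hence with $T_1^{-1}\pi^-T_1^{-1}$. For the matrices this
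is read off from (\ref{T}). For the operators it follows from Noumi's braid
relations \cite{No,Sa}, because $\hat\pi^+$ is the limit as $b\to\infty$ of
his generator
$$
1-\frac{(1-r/w_1)(1-b/w_1)}{rb\,(1-w_1^{-2})}(s_0-1).
$$
We also have $\hat T_iX_i\hat T_i=X_{i+1}$.

A function $F$ is equivariant exactly when $\hat\pi^\pm F=\pi^\pm F$ and
$\hat T_iF=T_iF$ for all $i$. Let $\cA_m$ be the matrix algebra generated by
$\pi^\pm,T_1,\dots,T_{m-1}$, with $\cA_0=\mathbb{R}$. We say that $F$ is
{\it $m$-equivariant} if these equations hold for the generators of $\cA_m$.
A word in those generators then acts on $F$ as the reversed word in the
hatted operators. For $\epsilon=\pm$ put
\begin{align*}
J_m^\epsilon&=T_{m-1}^\epsilon\cdots T_1^\epsilon\,\pi^\epsilon\,
T_1^\epsilon\cdots T_{m-1}^\epsilon,&
\Sigma_m^\epsilon&=\sum_{k=1}^m
(\hat T_kT_k)^\epsilon\cdots(\hat T_{m-1}T_{m-1})^\epsilon,\\
\sC_m&=\Sigma_m^+\hat J_m^--\Sigma_m^-J_m^+,&
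\sC'_m&=\Sigma_m^+J_m^--\Sigma_m^-\hat J_m^+ .
\end{align*}
Here $T^+=T$, $T^-=T^{-1}$, and $\hat J_m^\epsilon$ is the same word in the
hatted operators. The element $J_m^\epsilon$ commutes with $\cA_{m-1}$, and
$J_m^{-\epsilon}J_m^\epsilon=0$. We omit the index $m$ when $m=N$. We also
write $\omega=\hat T_{N-1}\cdots\hat T_1$ and
$\omega'=\hat T_1\cdots\hat T_{N-1}$.

Define the symmetrizer $\sS$ and a weight $\mu$ by
\begin{gather*}
\sS E=\sum_{\sigma\in W}\sigma\cdot\bigl(c(w)E(w^{-1})\bigr),\qquad
\mu(w)=c(w^{-1})\Delta(w),\\
c(w)=\prod_i\frac{1-r/w_i}{w_i-1/w_i}
\prod_{i<j}\frac{1-tw_i^\pm/w_j}{1-w_i^\pm/w_j}.
\end{gather*}
The action of $W$ preserves $\langle\,,\rangle$. So for every continuous
equivariant $F$,
\begin{equation}
\langle\sS E,F\rangle=\int E(w)^{\sf T}F(w)\,\mu(w).
\label{adj}
\end{equation}

\begin{lemma}\label{L1}
$\sS=(-r)^Nq^{N(N-1)}\sC_N\cdots\sC_1$. Any $\sC_m$ may be replaced here by
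$\sC'_m$.
\end{lemma}

\begin{proof}
Let $F$ be $(m-1)$-equivariant. We claim that $\sC_mF$ and $\sC'_mF$ are
$m$-equivariant. The functions $J_m^\epsilon F$ and $\hat J_m^\epsilon F$
are again $(m-1)$-equivariant. Since
$(\hat T_i-T_i)(1+(\hat T_iT_i)^\epsilon)=0$, the operator $\hat T_i-T_i$
kills the sum of the terms $k=i,i+1$ of $\Sigma_m^\epsilon$. It passes
through each other term by the braid relations, and then kills the
function. Likewise $\hat\pi^--\pi^-$ passes through the terms with
$k\geqq2$. The two terms with $k=1$ combine into an expression with the left
factor $\hat\pi^--\pi^+$, and $(\hat\pi^--\pi^-)(\hat\pi^--\pi^+)=0$. This
proves the claim.

Both sides of the lemma have the form $\sum_\sigma a_\sigma(w)\sigma$, where
$\sigma$ acts by substitution and the $a_\sigma$ are rational matrices. Both
have equivariant range, so each is determined by one coefficient $a_\sigma$.
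Take $\sigma:w\to w^{-1}$. Its coefficient in $\sS$ is $c(w)$. In
$\sC_N\cdots\sC_1$ only the reduced word $\hat J_N^-\cdots\hat J_1^-$
contributes, and it gives $(-r)^{-N}q^{-N(N-1)}c(w)$. Replacing $\hat J_m^-$
by $-\hat J_m^+$ does not change this coefficient.
\end{proof}

Put $|m|_*=\max(m,-m-1)$. Let $\cP_{\leqq d}$ be the span of the $w^\lambda$
with $\sum_i|\lambda_i|_*\leqq d$. When the other exponents are fixed, the
exponent of one variable ranges over an interval $[-e-1,e]$. The operators
$\hat\pi^\pm$ preserve $\cP_{\leqq d}$, and so do the $\hat T_i$, because
$|\cdot|_*$ is convex. By Lemma \ref{L1}, $\sS$ preserves
$\cP_{\leqq d}\otimes V^{\otimes N}$ and is polynomial in $r$. This includes
$r=0$.

\begin{lemma}\label{L2}
{\rm (i)} $S_{\leqq d}=\sS(\cP_{\leqq d}\otimes V^{\otimes N})
=S\cap(\cP_{\leqq d}\otimes V^{\otimes N})$, and $\Pi_d$ is real analytic in
$(q,r)$.

{\rm (ii)} $\sum_dp^d\,\tr_{S_d}D^{\otimes N}
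=t^{N(N-1)/2}/\prod_{i=1}^N(1-t^i)$.

{\rm (iii)} The coefficients of $\Pi_d$ grow at most polynomially in $d$.
Hence $P$ converges in {\rm(\ref{dom})}.
\end{lemma}

\begin{proof}
Let $\Lambda_d$ be the space of homogeneous polynomials of degree $d$,
without negative exponents, that are fixed by $s_1,\dots,s_{N-1}$ under the
dotted action. Each component of $F\in S$ is $s_0$-invariant, or is
$1-r/w_1$ times an invariant. So the top homogeneous part of $F$ has no
negative power of $w_1$. It is fixed by $s_1,\dots,s_{N-1}$, and $R(\zeta)$
is regular at $0$ and $\infty$. Hence it lies in $\Lambda_d$, where
$d=\deg F$.

Conversely, for $E\in\Lambda_d$ consider
\begin{equation}
\sS\bigl((w_1\cdots w_N)^{-1}E(w^{-1})\bigr)
\in\sS(\cP_{\leqq d}\otimes V^{\otimes N}).
\label{basis}
\end{equation}
Scale all $w_i$ to infinity together. The terms in which $\sigma$ inverts
some variable have order less than $d$. The others give the top part
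$$
E\sum_{\sigma\in\mathfrak{S}_N}\sigma\prod_{i<j}
\frac{1-tw_i/w_j}{1-w_i/w_j}=E\prod_{i=1}^N\frac{1-t^i}{1-t}.
$$
So $S_{\leqq d}/S_{\leqq d-1}\simeq\Lambda_d$, and the elements
(\ref{basis}) provide a basis of $S$.

The Hecke algebra of type A is semisimple at $q=1$ and away from roots of
unity. Therefore each weight space of $\Lambda_d$ has the same dimension as
at $q=1$, where $\bigoplus_d\Lambda_d=\bigwedge^N(V[w])$. In particular
$\Lambda_d$ has locally an analytic basis, which proves (i). The trace in
(ii) is the $N$-th elementary symmetric function of $1,t,t^2,\dots$, which
has the stated value.

On the torus $\Delta$ is at least a positive constant times $|\delta|^2$,
where $\delta=\prod_i(1-w_i^2)\prod_{i<j}(1-w_i^\pm w_j)$. So the
coefficients of $\delta\Psi$ are bounded for unit vectors $\Psi\in S_d$.
Division by one binomial replaces coefficients by sums of $O(d)$ of them.
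Since $\dim S_d$ grows polynomially, (iii) follows.
\end{proof}

We next compute a partial trace of the symmetrizer. Evaluating on matrix
units, one finds from (\ref{T}) the usual identities for the quantum trace:
\begin{equation}
\tr_2(D_2T)=-q^{-1},\quad\tr_2(D_2T^{-1})=-pq^{-1},\quad
\tr_2(D_2TZ_1T^{-1})=\tr(DZ).
\label{qtr}
\end{equation}
Also $q\kappa\,\tr D=p-1$ and $q\kappa\,\tr(D\pi^+)=u/r-1$. We write
$\Tr Z=\tr_N(D_NZ)$.

\begin{lemma}\label{L3}
On $(N-1)$-equivariant functions with values in $V^{\otimes(N-1)}$,
$$
q\kappa\,\Tr\sC_N=\Theta,\qquad\mbox{where}\quad
\Theta=p\hat J^-+\hat J^+-u/r .
$$
\end{lemma}

\begin{proof}
We use (\ref{qtr}) and then replace matrices by hatted operators. First,
$$
q\kappa\,\Tr\Sigma^+=p-1-\kappa\sum_{k<N}
\hat T_k\cdots\hat T_{N-2}\hat T_{N-1}\hat T_{N-2}\cdots\hat T_k
=p-\omega\omega' .
$$
Hence $q\kappa\,\Tr(\Sigma^+\hat J^-)=p\hat J^--\omega\hat\pi^-\omega^{-1}$.

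The term $k<N$ of $\Sigma^-J^+$ has the matrix part
$J_k^+T_k\cdots T_{N-1}$. Its trace acts as
\begin{multline*}
-q^{-1}\hat T_k^{-1}\cdots\hat T_{N-1}^{-1}\,
\hat T_{N-2}\cdots\hat T_k\,\hat J_k^+\\
=q^{-1}\kappa\hat J_k^+-q^{-1}\omega\hat\pi^+\,
\hat T_1\cdots\hat T_{k-1}\hat T_{k+1}^{-1}\cdots\hat T_{N-1}^{-1}.
\end{multline*}
Here we used $\hat T_{N-1}^{-1}=\hat T_{N-1}-\kappa$ and
$\hat T_i\omega=\omega\hat T_{i+1}$. For $k=N$ write
$J^+_N=T_{N-1}J^+_{N-1}(T_{N-1}^{-1}+\kappa)$. Induction with (\ref{qtr})
gives
$$
\Tr J_N^+=\tr(D\pi^+)-q^{-1}\kappa\sum_{k<N}J_k^+ .
$$
The $\hat J_k^+$ cancel, and the remaining sum over $k$ telescopes:
$$
q\kappa\,\Tr(\Sigma^-J^+)=u/r-1-\omega\hat\pi^+(\omega'-\omega^{-1})
=u/r-1-\hat J^++\omega\hat\pi^+\omega^{-1}.
$$
Subtracting this from the first result proves the lemma.
\end{proof}

\subsection{The scalar kernel}

Let $X=X_N$, let $s_N$ be the substitution $w_N\to1/(pw_N)$, and put
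$$
\partial=\frac{1}{w_N-1/(pw_N)}(1-s_N),\qquad U=(X^{-1}-u)\,\partial X .
$$
The operator $U$ preserves $\cP_{\leqq d}$. Direct calculation gives
\begin{equation}
X(U+u)=1+p^{-1}UX^{-1}=\partial X-p^{-1}u\,\partial,\qquad (U+u)U=0 .
\label{U}
\end{equation}
We also have $r\hat\pi^+X_1^{-1}+rX_1\hat\pi^-=1$, as one checks on $1$ and
$w_1$. Conjugating by $\omega$ and using $X=\omega X_1\omega'$, we obtain
\begin{equation}
r\hat J^+X^{-1}+rX\hat J^-=1 .
\label{J}
\end{equation}

The operators $X_i$, $\hat T_i$, $\hat\pi^\pm$ and $U$ are self-adjoint for
the bilinear form $(f,f')=\int ff'\mu$ on $\cP$. Indeed, the coefficient of
the reflection in each of the last three, multiplied by $\mu$, is invariant
under that reflection. For $U$ the coefficient is
$(1-uw_N)/(w_N(1-pw_N^2))$. Its product with $\mu$ is holomorphic for
$1\leqq|w_N|\leqq1/p$, which permits the shift of contour. Consequently
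$\hat J^\pm$ are self-adjoint too.

The Gram determinant of $(\,,)$ on $\cP_{\leqq d}$ is analytic in $(q,r)$.
At $q=0$, $\mu/(w_1\cdots w_N)$ is a power series in $1/w_1$ and the
$w_i/w_{i+1}$, with constant term $1$. The matrix
$(w^\lambda,w^{-1-\lambda'})$ is then unitriangular. So for generic $(q,r)$,
by which we mean outside a set of measure zero, the form is nondegenerate on
every $\cP_{\leqq d}$. In this subsection and the next we take $(q,r)$
generic.

Let $\cP_d$ be the complement of $\cP_{\leqq d-1}$ in $\cP_{\leqq d}$ that
is orthogonal for $(\,,)$. It is stable under $\hat T_i$, $\hat\pi^\pm$ and
$U$. Let $\cK_d(w,y)=\sum_af_a(w)f^a(y)$, where $f_a$ and $f^a$ are dual
bases of $\cP_d$. Put $\cK=\sum_dp^d\cK_d$.

\begin{lemma}\label{L4}
For generic $(q,r)$ the series $\cK$ converges in {\rm(\ref{dom})}, and
$P=\sS(\cK\cdot{\rm id})$, where $\sS$ acts in $w$.
\end{lemma}

\begin{proof}
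The space $S$ is the direct sum of the
$S\cap(\cP_d\otimes V^{\otimes N})$. By (\ref{adj}) and Lemma \ref{L2}(i),
the $d$-th summand is orthogonal to $S_{\leqq d-1}$, so it equals $S_d$. For
$v\in V^{\otimes N}$ and $F\in S_{d'}$, (\ref{adj}) gives
$\langle\sS(\cK_d(\cdot,y)v),F\rangle=\delta_{dd'}v^{\sf T}F(y)$. Hence
$\Pi_d=\sS(\cK_d\cdot{\rm id})$.

This identity and Lemma \ref{L2}(iii) use no relation between $\Delta$ and
$(\dim V,M)$. Apply them with the same $\Delta$, but with $\dim V=2N$ and
$M=N$. Expand $\sC_N\cdots\sC_1$ into its $|W|$ terms. Their matrix parts
are reduced words in $\pi^+$ and the $T_i$, one for each element of $W$. At
$q=1$ the matrices $2\pi^+-1$ and $T_i$ represent the group algebra of $W$
faithfully. So these words are linearly independent at $q=1$, and thus for
all but finitely many $q$. One of the terms has the hatted part $1$.
Therefore $\cK_d$ is a linear combination of the entries of this auxiliary
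$\Pi_d$, with coefficients independent of $d$. Lemma \ref{L2}(iii) gives the
convergence.
\end{proof}

The next identity is the reason for the weights $p^d$.

\begin{lemma}\label{L5}
On the torus of {\rm(A3)},
\begin{equation}
\Theta\cK=(1-\zeta_N)\,\bigl(r^{-1}U^{(y)}+\hat J^+\bigr)\cK,
\label{key}
\end{equation}
where $U^{(y)}$ acts in $y$, while $\Theta$ and $\hat J^+$ act in $w$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
UX^{-1}\hat J^+\cP_d\subset\cP_{d-1},\quad
\hat J^+X^{-1}U\cP_d\subset\cP_{d+1},\quad
\cP_d=\hat J^+\cP_d\oplus U\cP_d .
\label{ladder}
\end{equation}
The image of $\hat\pi^+$ consists of $s_0$-invariants. So
$X^{-1}\hat J^+=\omega'^{-1}X_1^{-1}\hat\pi^+\omega'$ preserves
$\cP_{\leqq d}$. For $f\in\hat J^+\cP_d$, the exponents of $w_N$ therefore
lie in $[-e,e]$ rather than $[-e-1,e]$. Those of
$UX^{-1}f=(X^{-1}-u)\partial f$ then lie in $[-e,e-1]$, so
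$UX^{-1}f\in\cP_{\leqq d-1}$. This element is orthogonal to
$\cP_{\leqq d-2}$, because
$X^{-1}U\cP_{\leqq d-2}\subset\cP_{\leqq d-1}$. This proves the first
inclusion, and the second is its adjoint.

On an interval $[-e-1,e]$ both $\hat\pi^+$ and $U$ have rank $e+1$. So
$\hat J^+\cP_d$ and $U\cP_d$ each have half the dimension of $\cP_d$. On
$U\cP_d$ we have $UX^{-1}=-p$ by (\ref{U}). By the first inclusion the two
spaces meet only in $0$. This proves (\ref{ladder}).

Let $\Gamma$ act on $\cP_d$ as $p^d$. We claim that
\begin{equation}
\Gamma\,(U+r\hat J^+)X^{-1}=X(U+u-pr\hat J^-)\,\Gamma .
\label{op}
\end{equation}
Use (\ref{U}), (\ref{J}) and (\ref{ladder}). On $f\in\hat J^+\cP_d$ we have
$\hat J^-f=0$, and both sides give $p^df+p^{d-1}UX^{-1}f$. On $f\in U\cP_d$
we have $(U+u)f=0$, and both sides give $-p^{d+1}rX\hat J^-f$. This proves
(\ref{op}).

With $Y=r^{-1}U+\hat J^+$, (\ref{op}) reads
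$\Theta\Gamma=Y\Gamma-X^{-1}Y\Gamma X^{-1}$. The operators $\hat J^\pm$ act
on $\cK_d$ in $w$ as they do in $y$, since they are self-adjoint on $\cP_d$.
So we may let all operators in (\ref{key}) act in $y$. Integrate (\ref{key})
against $f(w)\mu(w)$ with $f\in\cP$. The result is the operator identity
just obtained, applied to $f$. As $f$ is arbitrary and $\mu\neq0$ almost
everywhere, (\ref{key}) holds.
\end{proof}

\subsection{Verification of the equations}

\begin{proposition}\label{P3}
For generic $(q,r)$, the function $G=D^{\otimes N}P$ is a solution.
\end{proposition}

\begin{proof}
By Lemma \ref{L4} the coefficients of $P$ lie in $\cA_N$, so they commute
with $D^{\otimes N}$. Hence $G(y,w)^{\sf T}=G(w,y)$. Condition (A1) is
clear, and (A2) follows from Lemma \ref{L2}(iii). It remains to prove (A3).

Fix the column index $j$ at the site $0$, and define $\epsilon$ by
$\pi^\epsilon v_j=v_j$. Put $\beta_k=1/(1-\zeta_k)$ if $\epsilon=+$, and
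$\beta_k=\zeta_k/(1-\zeta_k)$ if $\epsilon=-$. Then
$L_{k-1}(\zeta_k)=T_{k-1}^\epsilon-\kappa\beta_k$, and telescoping gives
\begin{multline*}
L_{N-1}(\zeta_N)\cdots L_0(\zeta_1)=T_{N-1}^\epsilon\cdots T_0^\epsilon\\
-\kappa\sum_{k=1}^NT_{k-2}^\epsilon\cdots T_0^\epsilon\,
L_{N-1}(\zeta_N)\cdots L_k(\zeta_{k+1})\,\beta_k .
\end{multline*}
From $\hat T_kG=T_kG$ and the definition of $\hat T_k$ we get
$$
L_k(\zeta_{k+1})\,\beta_kG=\hat T_k^{-\epsilon}(\beta_{k+1}G).
$$
So in the $k$-th summand, applied to $G$, the factors $L$ and $\beta_k$ give
$\hat T_k^{-\epsilon}\cdots\hat T_{N-1}^{-\epsilon}(\beta_NG)$.

After taking $\tr_N$, renumber the output sites $0,\dots,N-1$ as
$1,\dots,N$, and put
$$
\iota=T_{N-1}^\epsilon\cdots T_1^\epsilon\,(v_j\otimes\,\cdot\,):
V^{\otimes(N-1)}\to V^{\otimes N}.
$$
Then $J^{-\epsilon}\iota=0$, and $\iota\,a=(a\otimes1)\,\iota$ for
$a\in\cA_{N-1}$. For $a=T_i$ the latter is the braid relation. For
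$a=\pi^\pm$ it holds by our choice of $\epsilon$: the vector
$T^\epsilon(v_j\otimes v_l)$ contains $v_j\otimes v_l$ only if
$\pi^\epsilon v_l=v_l$.

In the sum over $k$ we use this property for $a=\Tr P$. In the first term we
use it with $N+1$ in place of $N$ and $a=P$, and then apply (\ref{qtr}). We
arrive at
\begin{equation}
-q\,G^\sharp(v_j\otimes\,\cdot\,)=
\Bigl\{p^{[\epsilon=-]}P+\Sigma^{-\epsilon}
\bigl(\beta_N\,q\kappa\,\Tr P\bigr)\Bigr\}\,\iota\,D^{\otimes(N-1)} .
\label{col}
\end{equation}

By Lemmas \ref{L1} and \ref{L4}, $P=\sC_NA=\sC_N'A$, where $A$ is a constant
multiple of $\sC_{N-1}\cdots\sC_1\cK$. The function $A$ is
$(N-1)$-equivariant and has coefficients in $\cA_{N-1}$. Since
$J^{-\epsilon}$ commutes with $A$ and kills $\iota$, we have
$P\iota=-\epsilon\,\Sigma^{-\epsilon}\hat J^\epsilon A\,\iota$. Lemma
\ref{L3} gives $q\kappa\,\Tr P=\Theta A$. The operator
$\sC_{N-1}\cdots\sC_1$ commutes with all operators in (\ref{key}), so
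(\ref{key}) holds for $A$ as well. Therefore
$$
\beta_N\Theta A=\left\{\begin{array}{ll}
r^{-1}U^{(y)}A+\hat J^+A,&\epsilon=+,\\[1mm]
r^{-1}(U^{(y)}+u)A-p\hat J^-A,&\epsilon=-.
\end{array}\right.
$$
The terms with $\hat J^\epsilon$ cancel in (\ref{col}). What remains lies in
the image of $U^{(y)}$ if $j\geqq M$, and of $U^{(y)}+u$ if $j<M$. Multiply
by $\sk^*_j(y_N)$. By the definition of $U$ and by (\ref{U}), the product
lies in the image of $\partial$ in both cases. It is thus invariant under
$y_N\to1/(py_N)$.
\end{proof}

\subsection{Proof of the Theorem}

Take $(q,r)$ generic, with $|q|$ small and $|r|<|q|^M$. Propositions
\ref{P1}--\ref{P3} give $\bG=C\,\Omega\,D^{\otimes N}P$ for some constant
$C$. From (\ref{Omega}) and $\eta(x)\eta(px)=(px)_\infty\chi(x)$ we find
$\chi(1)^{2N}\Omega(w,w^{-1})=\Delta(w)/\Delta_0(w)$, where
$$
\Delta_0(w)=\prod_i\frac{1-w_i^{\pm2}}{1-rw_i^\pm}
\prod_{i<j}\frac{1-w_i^\pm w_j^\pm}{1-tw_i^\pm w_j^\pm}.
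$$
So $\tr\,\bG(w,w^{-1})=1$ becomes
$$
C\,\Delta(w)\,\tr\bigl(D^{\otimes N}P(w,w^{-1})\bigr)
=\chi(1)^{2N}\Delta_0(w).
$$
Apply $|W|^{-1}\int$. The left side is given by Lemma \ref{L2}(ii). On the
right we use Gustafson's integral \cite{Gu} with base $0$, namely
$|W|^{-1}\int\Delta_0=\prod_{i=1}^N(1-t)/(1-t^i)$. This gives
$C=t^{-N(N-1)/2}(1-t)^N\chi(1)^{2N}$.

Now let $(q,r)$ be arbitrary, and put $Z=\bG/\Omega-CD^{\otimes N}P$ with
this $C$. For $w$ and $y$ on the unit torus consider
\begin{multline*}
\frac1{|W|}\int_zZ(w,z^{-1})\Pi_d(z,y)\Delta(z)\\
=\frac1{|W|}\int_z\frac{\bG}{\Omega}(w,z^{-1})\Pi_d(z,y)\Delta(z)
-Cp^dD^{\otimes N}\Pi_d(w,y).
\end{multline*}
The right side is real analytic in $(q,r)\in(-1,0)\times(-1,1)$, by Appendix
A and Lemma \ref{L2}(i). It vanishes almost everywhere on an open subset,
hence identically. So the rows of $Z$, which are equivariant in $y$, are
orthogonal to $S$. By (\ref{adj}), $Z=0$. \qed

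\section{Density matrices and two point functions}

Setting all variables equal to $1$ in (\ref{main}), we obtain
\begin{equation}
\begin{split}
\rho_N&=Z_N\,D^{\otimes N}\sum_{d=0}^\infty p^d\,\Pi_d(1,1),\\
Z_N&=\frac{t^{-N(N-1)/2}(1-t)^N\,(p)_\infty^{2N^2}}
{(pt)_\infty^{2N(N-1)}(pr)_\infty^{2N}(u)_\infty^{2N}} .
\end{split}
\label{rho}
\end{equation}
Every term is positive semidefinite. So the error of a partial sum in the
trace norm is exactly one minus its trace.

Each term can be found in finitely many algebraic steps. A basis of $S$ is
given by (\ref{basis}). For $F,F'\in S$, the function
$F(w^{-1})^{\sf T}F'(w)$ is a $W$-invariant Laurent polynomial. Hence
$\langle F,F'\rangle$ is Gustafson's product \cite{Gu} times the coefficient
of $1$ in its expansion in Koornwinder polynomials.

\medskip
\noindent{\bf Emptiness formation probability}
The elements of $S$ proportional to $v_j^{\otimes N}$ are the $W$-invariant
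Laurent polynomials multiplied by
$$
\prod_{i<k}w_k(1-tw_i^\pm/w_k)\prod_i(1-r/w_i)^{[j<M]}\;v_j^{\otimes N}.
$$
Indeed, this vector is equivariant, so the quotient by it is $W$-invariant.
A pole of the quotient would be carried by $w\to w^{-1}$ to a divisor where
there is none. The prefactor has degree $N(N-1)/2$. It changes $\Delta$ into
the Koornwinder weight with parameters $(p,pt;\,p^{[j<M]}r,u,0,0)$. Let
$K_\lambda$ be the Koornwinder polynomials for that weight, and $h_\lambda$
their squared norms, normalized as in (\ref{Delta}). The $h_\lambda$ are
known products \cite{Sa}. The probability that the first $N$ spins all equal
$j$ is
$$
Z_N\,t^{N(n-1-j)}p^{N(N-1)/2}(1-t)^{2N(N-1)}(1-r)^{2N[j<M]}
\sum_{\lambda}\frac{p^{|\lambda|}K_\lambda(1,\dots,1)^2}{h_\lambda},
$$
where $\lambda$ runs over partitions with at most $N$ parts.

\medskip
\noindent{\bf Two point functions}
For $N=1$ the polynomials are those of Al-Salam and Chihara \cite{KLS}. They
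are defined by
$$
\sum_{d\geqq0}\frac{Q_d(w;a,b)\,x^d}{(1-p)\cdots(1-p^d)}
=\frac{(ax)_\infty(bx)_\infty}{(xw^\pm)_\infty},
$$
and their Poisson kernel at $p$ is
$$
P_{a,b}(w,y)=\sum_{d\geqq0}p^d\,(p^{d+1})_\infty(abp^d)_\infty\,
Q_d(w;a,b)\,Q_d(y;a,b).
$$
The Theorem gives
\begin{equation}
\bG_j^j=(1-t)\,t^{n-1-j}\chi(1)^2\,\Omega\times\left\{\begin{array}{ll}
(1-r/w)(1-r/y)\,P_{pr,u}(w,y),&j<M,\\[1mm]
P_{r,u}(w,y),&j\geqq M.
\end{array}\right.
\label{two}
\end{equation}
For $r=0$ the $q$-Mehler formula gives
$P_{0,0}=(p)_\infty(p^2)_\infty/(pw^\pm y^\pm)_\infty$. Summing (\ref{two})
over $j$, we recover the product formula of \cite{KQ}, together with its
constant $c_0$. Since $\bG^j_j$ is then proportional to $t^{-j}$, the
constants $c_1,\dots,c_{n-1}$ left open in \cite{KQ} are all zero.

As a check for $r\neq0$ we compute the boundary magnetization. The function
$$
m(a,b)=\frac{(a-b)\,(p)^2_\infty}{(a)^2_\infty(b)^2_\infty}\,P_{a,b}(1,1)
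$$
is antisymmetric, and holomorphic for $|a|,|b|<1$. The condition
$\tr\rho_1=1$ reads $m(r,u)-m(pr,u)=r/(1-r)^2$. For fixed $p$ this holds for
$u/r=p^{(n-M)/n}$ with any $n$ and $M$, hence identically in $u$. Iterating
it, we find
$$
\tr(\rho_1\pi^-)=\frac{(1-r)^2}{r}\,m(u,pr)
=(1-r)^2\sum_{k\geqq0}\left\{\frac{t^{n-M}p^k}{(1-up^k)^2}
-\frac{p^{k+1}}{(1-rp^{k+1})^2}\right\}.
$$
For $n=2$ this is the result of \cite{JKKKM}.

\appendix

\section{Bosonization}

We use the bosonized vertex operators of \cite{Koy} and the boundary vacua
of \cite{FK}. Both are reproduced in the appendices of \cite{KQ}. Put
${\cal V}_0(x)=\Phi_0^*(x)$, ${\cal V}_n(x)=\Phi_{n-1}(q^{-n}x)$, and
${\cal V}_a(x)=X_a^-(qx)$ for $0<a<n$, where the $X_a^-$ are the Drinfeld
currents. Up to constants,
\begin{align*}
\Phi_j^*(x_0)&=\oint\frac{x_j}{x_0}\prod_{a=1}^j
\frac{dx_a/x_a}{1-q(x_a/x_{a-1})^\pm}
:{\cal V}_0(x_0)\cdots{\cal V}_j(x_j):\,,\\
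\Phi_j(q^{-n}x_n)&=\oint\frac{x_{j+1}}{x_n}\prod_{a=j+1}^{n-1}
\frac{dx_a/x_a}{1-q(x_a/x_{a+1})^\pm}
:{\cal V}_{j+1}(x_{j+1})\cdots{\cal V}_n(x_n):\,.
\end{align*}
In each integral the $x_a$ lie on one circle.

Write the oscillator part of ${\cal V}_a(x)$ as $e^{A_a(x)}e^{B_a(x)}$,
where $A_a$ creates and $B_a$ annihilates. The contraction of $e^{B_a(x)}$
with $e^{A_b(x')}$ is $f_{ab}(x'/x)$. We have $f_{ab}=f_{ba}$, and the
factors different from $1$ are
\begin{gather*}
f_{aa}(x)=(1-x)(1-tx)\quad(0<a<n),\qquad f_{a,a+1}(x)=\frac1{1-qx},\\
f_{00}(x)=f_{nn}(x)=(1-tx)\,\xi(x),\qquad
f_{0n}(x)=\frac{(q^nx)_\infty}{(q^ntx)_\infty}.
\end{gather*}
The boundary vacua satisfy
$$
e^{B_a(x)}|B\rangle=\gamma_a(q^n/x)\,e^{A_a(p/x)}|B\rangle,\qquad
\langle B|e^{A_a(x)}=\gamma^*_a(x)\,\langle B|e^{B_a(1/x)},
$$
where, for $0<a<n$,
\begin{align*}
\gamma_0(x)&=\psi(q^{-n}x),&
\gamma_0^*(x)&=(1-rx)\,\varphi(x),\\
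\gamma_a(x)&=(1-x^2)(1-q^{n-M}rx)^{[a=M]},&
\gamma_a^*(x)&=(1-x^2)(1-q^{-M}rx)^{-[a=M]},\\
\gamma_n(x)&=\varphi(x),&
\gamma_n^*(x)&=(1-q^{-n}ux)\,\psi(q^{-n}x).
\end{align*}

\medskip
\noindent{\bf Commutation relations}
With the zero modes included,
$\Phi^{[s+1]}_{n-1}(w_2)\Phi^{[s]}_{n-1}(w_1)$ is $w_2f_{nn}(w_1/w_2)$ times
an operator symmetric in $w_1,w_2$. This fixes the scalar factor in
(\ref{c1}). The product of two $\Phi_0^*$ fixes that in (\ref{c2}). Relation
(\ref{c3}) follows from (\ref{c1}) and (\ref{inv}).

\medskip
\noindent{\bf Reflection relations}
We follow the symmetrization argument of \cite{FK,KQ}. Apply one of the two
integrals to a boundary vacuum. For $|B\rangle$, rescale all variables by
$q^n$. Number the variables $x_0,\dots,x_l$, starting from the external one.
Apart from the factor $\gamma$ or $\gamma^*$ of the external operator, the
integrand is an expression invariant under every $x_a\to1/x_a$, multiplied
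by
\begin{align*}
&\Bigl(1-\frac b{x_m}\Bigr)\frac{x_l}{x_0}
\prod_{a=1}^l(1-x_a^{-2})(1-qx_{a-1}x_a),&&b=q^{n-M}r,&&
\mbox{for }|B\rangle,\\
&\Bigl(1-\frac b{x_m}\Bigr)
\prod_{a=1}^l(1-x_a^{2})\Bigl(1-\frac q{x_{a-1}x_a}\Bigr),&&b=q^{-M}r,&&
\mbox{for }\langle B|.
\end{align*}
Here $x_m$ is the variable of ${\cal V}_M$, and the first factor is absent
if ${\cal V}_M$ does not occur. In the second line the zero modes have
cancelled the ratio $x_l/x_0$.

Symmetrize successively in $x_l,\dots,x_1$. Up to a constant and
$\prod_a(x_a-1/x_a)^2$, the result is $1-bq^{-m}/x_0$ for $|B\rangle$ and
$1-bq^m/x_0$ for $\langle B|$. It is $1$ if ${\cal V}_M$ does not occur. We
have $m=M$ for $\Phi^*$ and $m=n-M$ for $\Phi$. Inserting
$\gamma_0,\gamma_n,\gamma_0^*,\gamma_n^*$ gives (\ref{r1}) and (\ref{r2}).

\medskip
\noindent{\bf Analyticity}
As in \cite{FK}, (\ref{G}) means the contour integral obtained by normal
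ordering. Reflect the oscillators alternately at the two vacua. This shows
that the integrand is a convergent product of the rational factors displayed
above, a monomial, constants, and the following functions:
\begin{gather*}
\gamma_a^*(p^kx),\quad\gamma_a^*(p^{k+1}/x),\quad\gamma_a(q^np^kx^\pm),\\
f_{ab}(x'/x),\quad f_{ab}(p^kxx'),\quad f_{ab}(p^{k+1}/(xx')),\quad
f_{ab}(p^{k+1}(x/x')^\pm).
\end{gather*}
Here $k\geqq0$. The factor $f_{ab}(x'/x)$ occurs when ${\cal V}_a(x)$
belongs to a vertex operator standing to the left of the one containing
${\cal V}_b(x')$. All the functions $f$, $\gamma$, $\gamma^*$ are
holomorphic near the closed unit disc, except for the pole of $\gamma_M^*$
at $q^M/r$.

On the set in (A2), and on its transpose, the radii of the $2N$ circles lie
in $[\,|q|^n,1]$ and do not increase from left to right. All arguments above
then have modulus at most $1$. So $\bG$ is holomorphic near these sets when
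$|r|<|q|^M$.

Finally let $|r|<1$, with all $w_i,y_i$ on the unit circle. Choose $s$ with
$|q|<s<1$ and $s^M|r|<|q|^M$, and move the variables $x_a$ of each $\Phi^*$
to $|x_a|=s^a$. The arguments of $f_{a,a+1}$ have modulus at most
$1/s<1/|q|$, and the pole of $\gamma^*_M$ stays outside the contour. Hence
$\bG$ is real analytic in $(q,r)\in(-1,0)\times(-1,1)$, jointly with $w$ and
$y$ on the torus.

\end{document}
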